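\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem,hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ULST}{\mathrm{ULST}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\ot}{ot}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{Vop\v{e}nka's Principle is a compactness theorem\\ for cardinality quantifiers}
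\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that Vop\v{e}nka's Principle holds if and only if every extension of first-order logic by a single unary cardinality quantifier has a compactness number, and if and only if every such logic has an upward L\"owenheim-Skolem-Tarski number. The correspondence is exact at each level. There is one cardinality quantifier, definable in second-order logic, for which both numbers equal the first extendible cardinal, and there are analogous quantifiers for the $C^{(n)}$-extendible cardinals. The proof rests on a theorem of $\ZFC$: extendibility is witnessed by embeddings into arbitrary transitive sets, provided they preserve one fixed class of ordinals. We also answer a question of Boney and Osinski by characterizing huge cardinals through type omission in first-order logic.
\end{abstract}

\tableofcontents

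\section{Introduction}

The large cardinals from extendibility up to Vop\v{e}nka's Principle ($\VP$) measure the compactness of strong logics. Magidor \cite{Mag71} identified the first extendible cardinal as the compactness number of second-order logic $\bL^2$. Makowsky \cite{Mak85} proved that $\VP$ holds exactly if every finitely generated logic has a compactness number. Boney \cite{Bon20} matched Bagaria's $C^{(n)}$-extendible cardinals \cite{Bag12} with the compactness numbers of the sort logics. More recently, Boney and Osinski \cite{BO25} and Gitman and Osinski \cite{GO24} obtained the same cardinals from the \emph{upward L\"owenheim-Skolem-Tarski} (ULST) numbers introduced in \cite{GKV}.

In all of these results, the strength comes from logics that can recognize complicated relational structures, such as the levels $V_\beta$ of the cumulative hierarchy. At the other end of the subject stand the first generalized quantifiers ever studied, Mostowski's \emph{cardinality quantifiers} \cite{Mos57}. Such a quantifier binds one variable in one formula, and it only asks whether the number of solutions belongs to a given class of cardinals. Less is known about logics that can only count. The main example in the literature is the logic $\bL(I)$ of the H\"artig quantifier, which compares two cardinalities (cf.\ \cite{MV11,BO25,GO24}). Its compactness properties lead to the \emph{cardinal-correct extendible} cardinals of \cite{GO24}, and these need not be extendible (cf.\ \cite{GOP24}).

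We will show that counting is nevertheless enough for the whole hierarchy (cf.\ Section \ref{sec:quantifiers}). There is a cardinality quantifier $Q$, definable in $\bL^2$, such that the compactness number and the ULST number of $\bL(Q)$ are both the first extendible cardinal. Hence every logic between $\bL(Q)$ and $\bL^2$ has these same two numbers. For each $n$, another cardinality quantifier gives exactly the first $C^{(n)}$-extendible cardinal. It follows that $\VP$ is equivalent to the existence of compactness numbers, or of ULST numbers, for cardinality quantifiers alone. This strengthens the lower bounds in the theorems of Magidor, Makowsky, Boney--Osinski and Gitman--Osinski just mentioned.

If the universe has a definable well-order, the equivalence with $\VP$ is a matter of coding, since a class of cardinals can then describe every $V_\beta$. In $\ZFC$, a definable class of cardinals carries only ordinal definable information. So a cardinality quantifier yields embeddings $j\colon V_\alpha\to M$ into transitive sets that have the right theory with \emph{ordinal} parameters. That theory does not determine a model: if $c$ is a Cohen real over $L$, then $L[c]$ shares it with the model generated by the even digits of $c$. Our main technical result says that $M$ must still contain $j\restriction V_\lambda$ for every $\lambda<\alpha$ (cf.\ Section \ref{sec:correct}). To prove this, we recover the values of $j$ inside $M$ from the cofinalities of upper bounds of a scale. We assume no closure of $M$, not even under countable sequences, and no resemblance between $V$ and $\HOD$. As a by-product, $\VP$ becomes a statement about preserving classes of ordinals (Corollary \ref{cor:ordinals}).

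The argument draws on several earlier ideas. Under the HOD Hypothesis, Woodin \cite{Woo10} recovers the range of an embedding on the ordinals from an ordinal definable partition into stationary sets; our use of a scale takes the place of such a partition. Scales and their upper bounds come from Shelah's pcf theory \cite{She94}, and the cofinality patterns of these bounds are studied in \cite{CFM04}. Embeddings between models with the same cardinals are investigated in \cite{Gol21,GT24}.

Our quantifiers are built for the purpose, and we do not determine the consistency strength of compactness for $\bL(I)$ itself. That problem is restated at the end of Section \ref{sec:quantifiers}. Finally, we give a short positive answer to the question in \cite[Section 4]{BO25} whether first-order logic suffices to characterize huge cardinals (cf.\ Section \ref{sec:huge}).

\section{Preliminaries}

We work in $\ZFC$. Classes are definable with parameters, so assertions about all classes are schemas. We write $j[X]$ for the pointwise image of $X$ under $j$.

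\subsection{Abstract model theory}

For a class $A$ of cardinals, the logic $\bL(Q_A)$ extends first-order logic by the \emph{cardinality quantifier} $Q_A$, where
\[
\cA\models Q_Ax\,\varphi(x)\quad\text{iff}\quad |\{a\colon \cA\models\varphi(a)\}|\in A.
\]
The \emph{compactness number} $\comp(\cL)$ of a logic $\cL$ is the least cardinal $\kappa$ such that an $\cL$-theory has a model whenever all its subsets of size ${<}\kappa$ do. The number $\ULST(\cL)$ is the least cardinal $\delta$ such that every model of size ${\geq}\delta$ of an $\cL$-sentence $\varphi$ is a substructure of arbitrarily large models of $\varphi$. The usual argument with a diagram and new constants shows that if $\comp(\cL)$ exists, then so does $\ULST(\cL)$, and $\ULST(\cL)\leq\comp(\cL)$ (cf.\ \cite[Proposition 3.1]{GO24}).

The following standard device turns substructures into elementary substructures.

\begin{fact}[cf.\ {\cite[Section 6]{BO25}}]\label{fact:truth}
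There is a first-order sentence $\varphi_{\mathrm{tr}}$, in a finite language containing $\in$ and a unary predicate $P$, with the following properties. For limit $\alpha$, every structure $(V_\alpha,\in,P)$ can be expanded to a model of $\varphi_{\mathrm{tr}}$. Every embedding between transitive models of $\varphi_{\mathrm{tr}}$ is elementary for the language $\{\in,P\}$.
\end{fact}

The expansion adds a truth predicate, the empty set, and the graphs of the successor and pairing functions. The predicate $P$, which is absent in \cite{BO25}, contributes one more atomic clause to the definition of truth.

\subsection{Large cardinals}

Given a class $P$ of ordinals, let $\cV_\gamma=(V_\gamma,\in,P\cap\gamma)$. For $\lambda>\kappa$, we say that $\kappa$ is \emph{$\lambda$-$P$-extendible with target $\beta$} if there is an elementary $j\colon\cV_\lambda\to\cV_\beta$ with $\crit(j)=\kappa$. We call $\kappa$ \emph{$P$-extendible} if for all $\lambda>\kappa$ there is such an embedding with $j(\kappa)>\lambda$. For $P=\emptyset$ this is ordinary extendibility.

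\begin{fact}[Hamkins {\cite[Lemma 1]{Ham16}}]\label{fact:weak}
If $\kappa$ is $\lambda$-$P$-extendible for every $\lambda>\kappa$, then $\kappa$ is $P$-extendible.
\end{fact}

Let $C^{(n)}$ be the class of all $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. For $n\geq1$, a cardinal is $C^{(n)}$-extendible in the sense of \cite{Bag12} if and only if it is $P$-extendible for $P=C^{(n)}$ (cf.\ \cite{GH19}). Recall that $\VP$ asserts that every proper class of structures in a common language has two distinct members, one of which elementarily embeds into the other.

\begin{fact}[Bagaria \cite{Bag12}, Hamkins \cite{Ham16}]\label{fact:VP}
$\VP$ holds if and only if for every class $P$ of ordinals there is a $P$-extendible cardinal.
\end{fact}

A \emph{$\beth$-fixed point} is an uncountable cardinal $\alpha$ such that $|V_\xi|<\alpha$ for all $\xi<\alpha$. For such $\alpha$, the structure $\cV_\alpha$ satisfies Zermelo set theory with choice, including separation for formulas that mention $P$. It also satisfies Mostowski's collapsing lemma, and it contains $V_\xi$ and $\aleph_\xi$ for all $\xi<\alpha$. These properties pass to elementarily equivalent structures.

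We code finite sequences of ordinals by ordinals using G\"odel's well-order. This coding is absolute, a code is at least as large as each entry, and uncountable cardinals are closed under it. Formulas are identified with natural numbers.

\section{Correct embeddings and extendibility}\label{sec:correct}

Fix a class $P$ of ordinals. For a transitive structure $M=(M,\in,P^M)$, we write $M_\gamma$ for its version of $\cV_\gamma$.

\begin{definition}
Let $\alpha$ be a $\beth$-fixed point and let $M$ be transitive. An elementary embedding $j\colon\cV_\alpha\to M$ is \emph{correct} if for every ordinal $\gamma\in M$, every formula $\varphi$ and all ordinals $\vec\xi<\gamma$,
\[
M_\gamma\models\varphi(\vec\xi\,)\quad\text{iff}\quad\cV_\gamma\models\varphi(\vec\xi\,).
\]
An infinite cardinal $\delta$ has the \emph{stretching property} if for every cardinal $\sigma\geq\delta$ there is a correct embedding $j$ with $j(\sigma)>\sigma$.
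\end{definition}

Call a property \emph{local} if there is a formula that decides it in every $\cV_\gamma$ with $\gamma$ a limit ordinal and the arguments in $V_\gamma$. Examples are ``$\xi$ is a cardinal'', ``$\aleph_\xi=\zeta$'', ``$\cof(\xi)=\zeta$'', ``$\xi\in P$'', ``$\kappa$ is measurable'' and ``$\kappa$ is $\lambda$-$P$-extendible with target $\beta$''. If $j\colon\cV_\alpha\to M$ is correct, then $M$ evaluates these properties in its own levels $M_\gamma$. So \emph{$M$ and $V$ agree on local properties of ordinals}. In particular, they have the same cardinals and cofinalities below the height of $M$, and $P^M=P\cap M$.

We need three lemmas. The first adapts Solovay's proof of the Singular Cardinal Hypothesis above a strongly compact cardinal (cf.\ \cite{Sol74}, and also \cite{BM14}).

\begin{lemma}\label{lem:SCH}
Suppose that $\delta$ has the stretching property and that $\lambda\geq\delta$ is a cardinal. Then $\gamma^\lambda=\gamma$ for every regular $\gamma>2^\lambda$.
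\end{lemma}

\begin{proof}
We use induction on $\gamma$. By Hausdorff's formula and the induction hypothesis, the only case to consider is $\gamma=\sigma^+$, where $\sigma>2^\lambda$ and $\cof(\sigma)\leq\lambda$. Then $\tau^\lambda<\sigma$ for all $\tau<\sigma$. So $\sigma^\lambda=\sigma^{\cof(\sigma)}$, and it is enough to show that $\sigma^{\cof(\sigma)}=\gamma$. By induction, $\tau^\omega=\tau^+$ for all cardinals $\tau\in(2^\lambda,\sigma)$ of cofinality $\omega$. If $\cof(\sigma)>\omega$, the conclusion therefore follows from Silver's theorem, in the form of \cite[Lemma 8.14]{Jec03}.

Let $\cof(\sigma)=\omega$, and take a correct $j\colon\cV_\alpha\to M$ with $j(\sigma)>\sigma$. Since $j(\sigma)$ is a limit cardinal, it exceeds $\gamma$. As $j$ is continuous at $\sigma$, there is a cardinal $\tau<\sigma$ with $\gamma<j(\tau)$. Moreover, $j(\gamma)$ is regular and larger than $\gamma$, so $\eta=\sup j[\gamma]<j(\gamma)$.

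For each limit $\zeta<\gamma$, fix a club $c_\zeta\subseteq\zeta$ of order type $\cof(\zeta)$. Fix also $G\colon\gamma\to\gamma$ that takes each value on a stationary set of ordinals of cofinality $\omega$. Let $C=j(\vec c\,)_\eta$. This is a club in $\eta$ of order type $\cof^M(\eta)=\gamma$. The set $j^{-1}[C]$ is unbounded in $\gamma$ and closed under countable suprema. Hence $j[\gamma]\subseteq j(G)[C]$.

If $x\subseteq\gamma$ is countable, then $j(x)=j[x]\subseteq j(G)[C]$ and $\ot(C)<j(\tau)$. By elementarity, $x\subseteq G[c_\zeta]$ for some $\zeta<\gamma$ with $\cof(\zeta)<\tau$. Thus $\gamma^\omega\leq\gamma\cdot\tau^\omega=\gamma$.
\end{proof}

Next we show that correctness extends to small parameters, even if these are not ordinal definable. A \emph{query} is an ordinal $s$ that codes a sequence $(\gamma,\varphi,\vec\xi\,)$ with $\vec\xi<\gamma$. For an ordinal $\rho$, let
\[
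X^\rho_s=\{x\in V_\rho\cap V_\gamma\colon\cV_\gamma\models\varphi(x,\vec\xi\,)\}.
\]
We say that $s$ is \emph{$\rho$-new} if $X^\rho_s\neq X^\rho_t$ for all queries $t<s$. There are at most $|V_{\rho+1}|$ many $\rho$-new queries. Let $(X^\rho(i)\colon i<\tau_\rho)$ list the sets $X^\rho_s$ for $\rho$-new $s$, in increasing order of $s$. Both ``$s$ is $\rho$-new'' and ``$X^\rho_s=X^\rho(i)$'' are local properties of the ordinals $\rho$, $s$ and $i$.

\begin{lemma}\label{lem:parameters}
Let $j\colon\cV_\alpha\to M$ be correct with critical point $\kappa$. Suppose that for each $\rho<\kappa$, all $\rho$-new queries are below $\alpha$. Then $\kappa$ is a limit of measurable cardinals, and $M$ and $V$ agree on local properties of ordinals in $M$ together with a parameter from $V_\kappa$.
\end{lemma}

\begin{proof}
The ultrafilter derived from $j$ shows that $\kappa$ is measurable. By correctness, $\kappa$ is measurable in $M$. Since $\kappa<j(\kappa)$, elementarity gives unboundedly many measurable cardinals below $\kappa$.

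Let $\rho<\kappa$. By assumption, $\cV_\alpha$ computes the list $(X^\rho(i)\colon i<\tau_\rho)$ correctly. This list belongs to $V_\kappa$ and is therefore fixed by $j$. So $M$ computes the same list. Given a query $s\in M$, there is an $i<\tau_\rho$ such that $M\models X^\rho_s=X^\rho(i)$. This is a local statement about ordinals, so it holds in $V$. Consequently $(X^\rho_s)^M=X^\rho(i)=X^\rho_s$. Any local property of $x\in V_\rho$ and of given ordinals in $M$ is expressed by $x\in X^\rho_s$ for a suitable $s\in M$.
\end{proof}

The third lemma is our substitute for closure of $M$ under sequences. Let $D$ be a nonprincipal $\mu$-complete ultrafilter on a measurable cardinal $\mu$. We compare functions $\mu\to\Ord$ by the usual relations $=_D$, $\leq_D$ and $<_D$, and ``almost all'' refers to $D$. The \emph{rank} $\|u\|$ is the order type of the $<_D$-predecessors of $u$, taken modulo $=_D$. Functions of equal rank agree almost everywhere.

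\begin{lemma}\label{lem:cofinal}
Let $j\colon\cV_\alpha\to M$ and $\kappa$ be as in Lemma \ref{lem:parameters}, and let $\mu<\kappa$ and $D$ be as above. Let $\sigma\in M$ be an infinite cardinal. Suppose that $s\colon\mu\to\Ord$ is in $M$ and that every $u<_Ds$ agrees almost everywhere with a function in $M$. Put $c(m)=\sigma^{+s(m)}$. Then for every $u<_Dc$ there is $u'\in M$ with $u\leq_Du'<_Dc$.
\end{lemma}

\begin{proof}
Note that $c\in M$. By the assumption on $s$, the ranks $\|s\|^M$ and $\|s\|$ are the same ordinal $\iota$. Let $\zeta=\|c\|^M$. Then $M$ satisfies:
\begin{quote}
``There is $t\colon\mu\to\Ord$ such that $\|t\|=\iota$ and the function $m\mapsto\sigma^{+t(m)}$ has rank $\zeta$.''
\end{quote}
This is a local property of $D$, $\sigma$, $\iota$ and $\zeta$, because a function of rank $\zeta$ is almost everywhere at most $\zeta$. By Lemma \ref{lem:parameters}, it holds in $V$. Any witness $t$ satisfies $t=_Ds$, so $\|c\|=\zeta$.

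Thus the predecessors of $c$ in $M$ form a subset of order type $\zeta$ of the predecessors of $c$ in $V$, which also have order type $\zeta$. Such a subset is cofinal.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm:closure}
Suppose that $\delta$ has the stretching property. Let $\alpha>\delta$ be a $\beth$-fixed point above all $\rho$-new queries for all $\rho\leq\delta$. Let $j\colon\cV_\alpha\to M$ be correct with critical point $\kappa\leq\delta$. Then:
\begin{enumerate}
\item[(1)] $j[\lambda]\in M$ for every $\lambda<\alpha$.
\item[(2)] If $\kappa<\lambda<\alpha$, then $\kappa$ is $\lambda$-$P$-extendible with target $j(\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails, and let $\lambda$ be least with $j[\lambda]\notin M$. If $e\colon\theta\to\lambda$ is a surjection, then $j[\lambda]=j(e)[j[\theta]]$. Hence $\lambda$ is a cardinal, and clearly $\lambda>\kappa$. For $\theta<\lambda$ we have $j\restriction\theta\in M$. Since any $x\subseteq\theta$ equals $\{\xi<\theta\colon j(\xi)\in j(x)\}$, it follows that $\cP(\theta)\subseteq M$.

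By Lemma \ref{lem:parameters}, we can choose a measurable $\mu<\kappa$ with $\mu\neq\cof(\lambda)$. Fix a nonprincipal $\mu$-complete ultrafilter $D$ on $\mu$. Every function $\mu\to\lambda$ is bounded on a set in $D$, so it agrees almost everywhere with a function in $M$. In $M$, the ordinal $\lambda\cdot\mu+2$ has cardinality $\lambda$. Therefore:
\begin{equation}\label{eq:offsets}
\text{every function $\mu\to\lambda\cdot\mu+2$ agrees almost everywhere with a function in $M$.}
\end{equation}

Let $\sigma=2^{\max(\lambda,\delta)}$. For $m<\mu$ and $a<\lambda$, put
\[
\nu_m=\sigma^{+\lambda\cdot m},\qquad \gamma_{m,a}=\nu_m^{+(a+1)},\qquad \nu=\sup_{m<\mu}\nu_m=\sigma^{+\lambda\cdot\mu}.
\]
Note that $\nu^+<\alpha$. Let $F=\prod_{(m,a)\in\mu\times\lambda}\gamma_{m,a}$. For $h,h'\in F$, write $h<^*h'$ if there is $m_0<\mu$ such that $h(m,a)<h'(m,a)$ for all $m\geq m_0$ and all $a<\lambda$.

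Every subset of $F$ of size at most $\nu$ has a strict $<^*$-upper bound. To see this, write it as an increasing union of sets $F_m$ with $|F_m|\leq\nu_m$, and bound $F_m$ pointwise in row $m$. By Lemma \ref{lem:SCH}, $|F|\leq\nu^+$. So there is a scale in $F$, that is, a $<^*$-increasing and cofinal sequence $f=(f_\zeta\colon\zeta<\nu^+)$. Let $\eta=\sup j[\nu^+]$, and note that $\cof^M(\eta)=\cof(\eta)=\nu^+$.

For $\xi<\sup j[\lambda]$, let $a(\xi)$ be the least $a<\lambda$ with $\xi\leq j(a)$. Then
\begin{equation}\label{eq:recover}
j(a)=\max\{\xi\colon a(\xi)=a\}\qquad\text{for all }a<\lambda.
\end{equation}
We will reach a contradiction by defining the function $\xi\mapsto a(\xi)$ in $M$.

Fix $\xi<\sup j[\lambda]$. As $j(\mu)=\mu$, each $h\in F$ gives a function $h^\xi\colon\mu\to\Ord$ by $h^\xi(m)=j(h)(m,\xi)$. Working in $V$, let
\[
\chi_\xi(m)=\sup\{h^\xi(m)\colon h\in F\}.
\]
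None of these suprema is attained.

\begin{claim}\label{claim:pattern}
For every $m<\mu$, $\cof(\chi_\xi(m))=\gamma_{m,a(\xi)}$.
\end{claim}

Let $a=a(\xi)$ and $U=\{X\subseteq\lambda\colon\xi\in j(X)\}$. The set $\{h^\xi(m)\colon h\in F\}$ is order isomorphic to the ultraproduct $\prod_{b<\lambda}\gamma_{m,b}/U$. If $\xi=j(a)$, then $U$ is principal at $a$ and the claim is clear.

Otherwise $a$ is a limit ordinal, and $U$ contains the interval $(b,a)$ for every $b<a$. On that interval, any $\gamma_{m,b}$ many functions from the product have a pointwise bound. So the cofinality of the ultraproduct is at least $\sup_{b<a}\gamma_{m,b}=\nu_m^{+a}$. This cardinal is singular, so the cofinality is at least $\gamma_{m,a}$. On the other hand, the ultraproduct has size at most $(\gamma_{m,a})^\lambda$, which equals $\gamma_{m,a}$ by Lemma \ref{lem:SCH}. This proves the claim.

\medskip

We now approximate $\chi_\xi$ inside $M$. For $\zeta<\eta$, let $v_\zeta(m)=j(f)_\zeta(m,\xi)$. The sequence $(v_\zeta\colon\zeta<\eta)$ belongs to $M$, and it is $<_D$-increasing because $D$ contains all final segments of $\mu$. Let $g_\xi\in M$ be its least strict $<_D$-upper bound, as computed in $M$. This function is unique up to $=_D$.

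\begin{claim}\label{claim:exact}
$g_\xi=_D\chi_\xi$.
\end{claim}

We have $v_{j(\zeta)}=(f_\zeta)^\xi$ for $\zeta<\nu^+$. Since $f$ is cofinal in $F$ and $j[\nu^+]$ is cofinal in $\eta$, the families $\{v_\zeta\colon\zeta<\eta\}$ and $\{h^\xi\colon h\in F\}$ have the same strict $<_D$-upper bounds. In $V$, the least of these is $\chi_\xi$. Indeed, suppose that $u(m)<\chi_\xi(m)$ for all $m$. Pick $h_m\in F$ with $u(m)\leq h_m^\xi(m)$, and let $h\in F$ agree with $h_m$ in row $m$. Then $u\leq h^\xi$ pointwise. In particular, $\chi_\xi\leq_Dg_\xi$.

For the converse, we may assume that all values of $g_\xi$ are limit ordinals. In $M$, let $c(m)=\cof(g_\xi(m))$ and choose increasing cofinal maps $e_m\colon c(m)\to g_\xi(m)$. The $v_\zeta$ are cofinal among the $<_D$-predecessors of $g_\xi$ in $M$. Using the $e_m$, we see that in $M$ the linear order $\prod_mc(m)/D$ has cofinality $\cof^M(\eta)=\nu^+$.

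If $c(m)\leq\sigma$ for almost all $m$, this order would have size at most $\sigma^\mu=\sigma$. If $c(m)>\nu^+$ for almost all $m$, then $M$ could bound any $\nu^+$ many of its elements. Both are impossible. So after changing $g_\xi$ on a null set, we have $c(m)=\sigma^{+s(m)}$ for some $s\colon\mu\to\lambda\cdot\mu+2$ in $M$. By \eqref{eq:offsets}, Lemma \ref{lem:cofinal} applies to $c$.

Suppose that $\chi_\xi<_Dg_\xi$. Choose $u\in\prod_mc(m)$ with $\chi_\xi(m)\leq e_m(u(m))$ for almost all $m$. By Lemma \ref{lem:cofinal}, there is $u'\in M\cap\prod_mc(m)$ with $u\leq_Du'$. Then $m\mapsto e_m(u'(m))$ is a function in $M$ that lies below $g_\xi$ and is a strict upper bound of the $v_\zeta$. This contradicts the choice of $g_\xi$ and proves the claim.

\medskip

By the two claims, and because $M$ computes cardinals and cofinalities correctly, $a(\xi)$ is the unique $a<\lambda$ such that
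\[
M\models\ \text{``}\cof(g_\xi(m))=\sigma^{+(\lambda\cdot m+a+1)}\text{ for almost all }m\text{''}.
\]
This defines $\xi\mapsto a(\xi)$ in $M$ from the parameters $j(f)$, $D$, $\eta$, $\sigma$, $\lambda$ and $\sup j[\lambda]$. By \eqref{eq:recover}, $j[\lambda]\in M$. This contradiction proves (1).

For (2), take a bijection $e\colon\theta\to V_\lambda$ with $\theta<\alpha$. By (1), $j[V_\lambda]=j(e)[j[\theta]]\in M$. Taking the transitive collapse in $M$, we find that $V_\lambda$ and $j\restriction V_\lambda$ belong to $M$. As $P^M=P\cap M$, it follows that $M_\lambda=\cV_\lambda$. So $j\restriction V_\lambda\colon M_\lambda\to M_{j(\lambda)}$ witnesses in $M$ that $\kappa$ is $\lambda$-$P$-extendible with target $j(\lambda)$. This is a local property of the ordinals $\kappa$, $\lambda$ and $j(\lambda)$. Hence it holds in $V$.
\end{proof}

\begin{corollary}\label{cor:extendible}
A cardinal $\kappa$ is $P$-extendible if and only if for arbitrarily large $\beth$-fixed points $\alpha$ there is a correct $j\colon\cV_\alpha\to M$ with $\crit(j)=\kappa$ and $j(\kappa)>\alpha$.
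\end{corollary}

\begin{proof}
Embeddings into some $\cV_\beta$ are correct, which gives the forward direction. Conversely, the given embeddings show that $\kappa$ has the stretching property. Now apply Theorem \ref{thm:closure} with $\delta=\kappa$, and then Fact \ref{fact:weak}.
\end{proof}

\section{Compactness and upward LST numbers of cardinality quantifiers}\label{sec:quantifiers}

We keep the class $P$ fixed and build a cardinality quantifier that enforces correctness.

\begin{definition}
Let $B_P$ be the class of ordinals $\xi$ that code a sequence $(\iota,\gamma,\varphi,\vec\zeta\,)$ such that $\vec\zeta<\gamma$, $|V_\gamma|\leq\xi$ and $\cV_\gamma\models\varphi(\vec\zeta\,)$. Let
\[
A_P=\{\aleph_{\omega\cdot\xi+n}\colon\xi\in B_P,\ n<\omega\text{ even}\}\ \cup\ \{\aleph_{\omega\cdot\xi+n}\colon\xi\notin B_P,\ n<\omega\text{ odd}\}.
\]
We abbreviate $Q_{A_P}$ by $Q^P$.
\end{definition}

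The entry $\iota$ only serves as padding. For every infinite cardinal $\theta$, exactly one of $\theta$ and $\theta^+$ lies in $A_P$. If $\alpha$ is a $\beth$-fixed point, then these definitions, evaluated in $\cV_\alpha$, give $B_P\cap\alpha$ and $A_P\cap\alpha$.

\begin{lemma}\label{lem:B}
Let $\alpha$ be a $\beth$-fixed point, and let $j\colon\cV_\alpha\to M$ be elementary with $M$ transitive. If $(B_P)^M=B_P\cap M$, then $j$ is correct.
\end{lemma}

\begin{proof}
Suppose that $M_\gamma\models\varphi(\vec\zeta\,)$. Let $\iota=|V_\gamma^M|^M$, and let $\xi\in M$ be the code of $(\iota,\gamma,\varphi,\vec\zeta\,)$. Then $\xi\in(B_P)^M$, so $\xi\in B_P$ and $\cV_\gamma\models\varphi(\vec\zeta\,)$. The other implication follows by considering $\neg\varphi$.
\end{proof}

In the next proof, well-foundedness comes from the fact that the cardinals are well-ordered. This is the idea that Lindstr\"om \cite{Lin66} used for the H\"artig quantifier.

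\begin{lemma}\label{lem:extension}
Suppose that $\delta=\ULST(\bL(Q^P))$. Let $\theta\geq\delta$ be an ordinal, and let $\alpha$ be the least $\beth$-fixed point above $\theta$. Then there is a correct $j\colon\cV_\alpha\to M$ with $j(\theta)>\theta$. In particular, $\delta$ has the stretching property.
\end{lemma}

\begin{proof}
By Fact \ref{fact:truth}, $\cV_\alpha$ has an expansion that satisfies the conjunction of the following sentences. Here ``ordinal'', ``rank'', $\aleph_\xi$ and $A_P$ stand for their first-order definitions.
\begin{enumerate}
\item[(i)] $\varphi_{\mathrm{tr}}$ and the axiom of extensionality.
\item[(ii)] The ordinals are transitive and linearly ordered by $\in$, and each has an immediate successor. Every set has an ordinal rank, and $x\in y$ implies that $x$ has smaller rank than $y$.
\item[(iii)] The map $\xi\mapsto\aleph_\xi$ is an increasing map from ordinals to ordinals, and exactly one of $\aleph_\xi$ and $\aleph_{\xi+1}$ is in $A_P$.
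\item[(iv)] For every ordinal $\xi$: $\ Q^Px\,(x\in\aleph_\xi)\leftrightarrow\aleph_\xi\in A_P$.
\end{enumerate}
Take a superstructure $N$ of size greater than $\alpha$ that satisfies (i) to (iv). For an ordinal $\xi$ of $N$, let $n(\xi)$ be the true number of $N$-elements of $\aleph_\xi^N$. The function $n$ is weakly increasing. By (iii) and (iv), exactly one of $n(\xi)$ and $n(\xi+1)$ lies in $A_P$. Hence $n$ is strictly increasing. So the ordinals of $N$ are well-ordered, and by (ii), $N$ is well-founded. Let $M$ be its transitive collapse. By Fact \ref{fact:truth}, the inclusion induces an elementary $j\colon\cV_\alpha\to M$.

Let $c$ be an infinite cardinal of $M$. Then $|c|$ is also an infinite cardinal of $M$, and both have the same true cardinality. Since $n$ is injective, $c=|c|$. Thus $\aleph^M_\xi=\aleph_\xi$ for all $\xi\in M$. Now (iv) gives $(A_P)^M=A_P\cap M$, and therefore $(B_P)^M=B_P\cap M$. By Lemma \ref{lem:B}, $j$ is correct.

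Finally, suppose that $j(\theta)=\theta$. Then $M$ believes that there is no $\beth$-fixed point above $\theta$. If $\alpha$ were in $M$, it would be a $\beth$-fixed point there, because $V_\xi^M\subseteq V_\xi$ for all $\xi$. So $M\subseteq V_\alpha$, contrary to $|M|>\alpha$.
\end{proof}

We can now prove our main theorem. The supremum of targets in its proof follows an idea of Gitman and Osinski \cite[Theorem 6.1]{GO24}.

\begin{theorem}\label{thm:main}
Let $P$ be a class of ordinals. The following are equivalent for a cardinal $\delta$:
\begin{enumerate}
\item[(1)] $\delta$ is the first $P$-extendible cardinal.
\item[(2)] $\delta=\comp(\bL(Q^P))$.
\item[(3)] $\delta=\ULST(\bL(Q^P))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ULST number is at most the compactness number. So it suffices to show that every $P$-extendible cardinal bounds $\comp(\bL(Q^P))$, and that $\ULST(\bL(Q^P))$, if it exists, bounds some $P$-extendible cardinal.

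Let $\kappa$ be $P$-extendible, and let $T$ be an $\bL(Q^P)$-theory whose subsets of size ${<}\kappa$ are satisfiable. Choose a $\beth$-fixed point $\lambda>\kappa$ such that $V_\lambda$ contains $T$, its language, and a model of each of these subsets. Take an elementary $j\colon\cV_\lambda\to\cV_\beta$ with $\crit(j)=\kappa$ and $j(\kappa)>\lambda$. Then $\beta$ is also a $\beth$-fixed point, so both structures compute $\bL(Q^P)$-satisfaction correctly. The set $j[T]\in V_\beta$ is a subset of $j(T)$ of size ${<}j(\kappa)$. By elementarity, it has a model. Since $j[T]$ arises from $T$ by renaming symbols, $T$ has a model.

Now let $\delta=\ULST(\bL(Q^P))$, which is clearly infinite. Assume towards a contradiction that no $\kappa\leq\delta$ is $P$-extendible. Let $R(\delta)$ consist of the following ordinals:
\begin{enumerate}
\item[(a)] $\delta$ itself;
\item[(b)] every $\rho$-new query, for $\rho\leq\delta$;
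\item[(c)] for every $\kappa\leq\delta$ and every $\lambda$ such that $\kappa$ is $\lambda$-$P$-extendible, the least target witnessing this.
\end{enumerate}
Witnesses to $\lambda$-$P$-extendibility restrict to witnesses for smaller $\lambda$. So by Fact \ref{fact:weak} and our assumption, only a set of pairs $(\kappa,\lambda)$ occurs in (c). Hence $R(\delta)$ is a set. Note that ``$\xi\in R(\delta)$'' is a local property of $\xi$ and $\delta$.

Let $\theta=\sup R(\delta)$, and let $\alpha$ be the least $\beth$-fixed point above $\theta$. By Lemma \ref{lem:extension}, there is a correct $j\colon\cV_\alpha\to M$ with $j(\theta)>\theta$. By elementarity, $M\models j(\theta)=\sup R(j(\delta))$. If $j(\delta)=\delta$, then correctness gives $R(j(\delta))^M\subseteq R(\delta)$, and so $j(\theta)\leq\theta$. Therefore $j(\delta)>\delta$, and $j$ has a critical point $\kappa\leq\delta$.

All hypotheses of Theorem \ref{thm:closure} are now met. It follows that $\kappa$ is $(\theta+1)$-$P$-extendible. The least target for this is at least $\theta+1$ and belongs to $R(\delta)$, a contradiction.
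\end{proof}

For $P=\emptyset$, the quantifier is definable in second-order logic. Recall that the \emph{spectrum} of a sentence is the class of cardinalities of its models.

\begin{corollary}\label{cor:SOL}
There is a second-order sentence in the empty language whose spectrum $A$ has the following property. For every logic $\cL$ with $\bL(Q_A)\leq\cL\leq\bL^2$, each of $\comp(\cL)$ and $\ULST(\cL)$ exists if and only if there is an extendible cardinal, and then both are equal to the first one.
\end{corollary}

\begin{proof}
Let $A=A_\emptyset$. Whether an infinite cardinal $\theta=\aleph_{\omega\cdot\xi+n}$ lies in $A$ depends only on the parity of $n$, on $\xi\leq\theta$, and on a level $V_\gamma$ of size at most $\xi$. It is therefore decided by a fixed first-order sentence in $(H(\theta^+),\in)$. This structure is uniformly interpretable in second-order logic over any set of size $\theta$. So $A$ is a second-order spectrum and $\bL(Q_A)\leq\bL^2$.

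Both numbers are monotone in the logic. The lower bound thus comes from Theorem \ref{thm:main}. The upper bound is Magidor's theorem that $\comp(\bL^2)$ is the first extendible cardinal \cite{Mag71}.
\end{proof}

Taking $P=C^{(n)}$ gives the higher levels.

\begin{corollary}
For every $n\geq1$ there is a cardinality quantifier $Q$ such that the following are equivalent for a cardinal $\delta$: it is the first $C^{(n)}$-extendible cardinal; it is $\comp(\bL(Q))$; it is $\ULST(\bL(Q))$.
\end{corollary}

At the top of the hierarchy we obtain the result in the title. Its last clause makes no reference to logics, and it asks nothing of the target model beyond transitivity.

\begin{corollary}\label{cor:ordinals}
The following schemas are equivalent:
\begin{enumerate}
\item[(1)] $\VP$.
\item[(2)] For every class $A$ of cardinals, $\bL(Q_A)$ has a compactness number.
\item[(3)] For every class $A$ of cardinals, $\bL(Q_A)$ has a ULST number.
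\item[(4)] For every class $B$ of ordinals there is a cardinal $\kappa$ with the following property. For all $\alpha>\kappa$, there are a transitive set $N$ and an elementary $j\colon V_{\alpha+1}\to N$ such that $\crit(j)=\kappa$, $j(\kappa)>\alpha$ and $j(B\cap\alpha)=B\cap j(\alpha)$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) is an instance of Makowsky's theorem \cite{Mak85}, and (2) implies (3). By Theorem \ref{thm:main} and Fact \ref{fact:VP}, (3) implies (1). Under $\VP$ there is a $B$-extendible cardinal, and it witnesses (4).

Finally, assume (4). Given $P$, let $\kappa$ witness (4) for $B=B_P$. Let $\alpha>\kappa$ be a $\beth$-fixed point, and take $j$ as in (4). Then $j$ restricts to an elementary embedding of $\cV_\alpha$ into $M=(j(V_\alpha),\in,j(P\cap\alpha))$, and
\[
(B_P)^M=j(B_P\cap\alpha)=B_P\cap M.
\]
By Lemma \ref{lem:B}, this restriction is correct. So $\kappa$ is $P$-extendible by Corollary \ref{cor:extendible}, and $\VP$ follows from Fact \ref{fact:VP}.
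\end{proof}

Let us point out two limits of the method. The last step of Theorem \ref{thm:closure} moves the statement ``$\kappa$ is $\lambda$-$P$-extendible'' from $M$ to $V$. This step needs more than agreement on cardinals, since a cardinal-correct extendible cardinal can fail to be extendible (cf.\ \cite{GOP24}). So our results leave the following question open.

\begin{question}
Is the existence of $\comp(\bL(I))$ equiconsistent with the existence of an extendible cardinal?
\end{question}

The proof also uses that the domain of $j$ is a true level of $V$. Downward L\"owenheim-Skolem properties give embeddings whose target is such a level, and our argument does not apply to these. For arbitrary logics, the existence of L\"owenheim-Skolem-Tarski numbers is equivalent to $\VP$ by a theorem of Stavi (cf.\ \cite{MV11}).

\begin{question}
If every logic $\bL(Q_A)$ has a L\"owenheim-Skolem-Tarski number, does $\VP$ follow in $\ZFC$?
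\end{question}

\section{Huge type omission in first-order logic}\label{sec:huge}

Beyond $\VP$, Boney \cite{Bon20} characterized huge cardinals by compactness for type omission in $\bL_{\kappa,\kappa}$. Boney and Osinski \cite{BO25} replaced this logic by the logic of the well-foundedness quantifier, and asked whether first-order logic would do. We show that it does. The corresponding result for supercompactness is due to Hayut and Magidor \cite{HM22}, and we follow the ultrafilter proof of it given in \cite[Section 4]{BO25}.

Let $\kappa<\lambda$ be uncountable cardinals, and let $J=[\lambda]^\kappa_*$ be the set of all $s\subseteq\lambda$ with $\ot(s)=\kappa$ and $s\not\subseteq\kappa$. For $F\colon[\lambda]^2\to\cP_\kappa\lambda$, let $C(F)$ be the set of all $s\in J$ such that $F(x,y)\subseteq s$ for all $x,y\in s$. Consider theories $T^i$ and formulas $\varphi_i(x)$ of a logic $\cL$, for $i<\lambda$. For $s\subseteq\lambda$, put $T_s=\bigcup_{i\in s}T^i$ and $p_s=\{\varphi_i(x)\colon i\in s\}$. The logic $\cL$ is \emph{$J$-$\kappa$-compact for type omission} if the following holds for all such data: if there is an $F$ such that $T_s$ has a model omitting $p_s$ for every $s\in C(F)$, then $T_\lambda$ has a model omitting $p_\lambda$.

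\begin{fact}[cf.\ {\cite[Section 4]{BO25}}, {\cite[Corollary 3.7]{Bon20}}]\label{fact:huge}
The following are equivalent:
\begin{enumerate}
\item[(1)] $\kappa$ is huge with target $\lambda$.
\item[(2)] There is a fine, normal, $\kappa$-complete ultrafilter over $J$.
\item[(3)] $\bL_{\kappa,\kappa}$ is $J$-$\kappa$-compact for type omission.
\end{enumerate}
\end{fact}

\begin{theorem}
The cardinal $\kappa$ is huge with target $\lambda$ if and only if first-order logic is $[\lambda]^\kappa_*$-$\kappa$-compact for type omission.
\end{theorem}

\begin{proof}
The forward direction is contained in Fact \ref{fact:huge}. For the converse, let $\Delta$ be the elementary diagram of $(V_{\lambda+\omega},\in)$, written with constants $c_x$, and let $d$ be a new constant. For $i<\lambda$, put
\[
T^i=\Delta\cup\{d\in c_J,\ c_i\in d,\ \text{``$d\cap c_\kappa$ is an ordinal''}\},\qquad \varphi_i(x)=(x\in d\wedge x\neq c_i).
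\]
Let $F(x,y)=\bigcup(\{x,y\}\cap\kappa)$. If $s\in C(F)$, then $s\cap\kappa$ is an ordinal. Interpreting $d$ as $s$ therefore turns $V_{\lambda+\omega}$ into a model of $T_s$ that omits $p_s$. By assumption, there is a model $N$ of $T_\lambda$ that omits $p_\lambda$. It may be ill-founded, but the $N$-elements of $d$ are exactly the $c_i$ for $i<\lambda$.

The set $U=\{X\subseteq J\colon N\models d\in c_X\}$ is a fine ultrafilter. If $g(s)\in s$ for $U$-almost all $s$, then $N\models c_g(d)=c_i$ for some $i<\lambda$. So $g$ is constant on a set in $U$, and $U$ is normal.

Now let $\beta<\kappa$ and $g\colon J\to\beta$. In $N$, the set $d\cap c_\kappa$ is an ordinal with $c_\beta$ as an element. Hence $N\models c_g(d)\in c_\beta\subseteq d$. Once more $N\models c_g(d)=c_i$ for some $i$, and $g$ is constant on a set in $U$. Thus $U$ is $\kappa$-complete, and Fact \ref{fact:huge} applies.
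\end{proof}

\end{document}
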